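\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MC}{MC}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\real}[1]{\langle #1\rangle}

\begin{document}

\title{The Milnor-Moore theorem for Hopf $A_\infty$ algebras\\ and the loop space homology of connected spaces}
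\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a universal enveloping $A_\infty$ algebra of an $L_\infty$ algebra which is strictly compatible with its coproduct, and show that, up to natural homotopy, it is inverse to the functor of primitives. We deduce a Milnor-Moore theorem for the rational loop space homology of every connected space. The resulting minimal model is a complete invariant of the fibrewise rational homotopy type. We also settle the Cartier-Milnor-Moore conjecture of Moreno-Fern\'andez, and prove that two natural strengthenings of our results are false.
\end{abstract}

\section{Introduction}

The purpose of this paper is to extend the whole Milnor-Moore theorem \cite{MM}, coproduct and converse included, to $L_\infty$ algebras, and to remove simple connectivity from its topological form.

Let $X$ be simply connected, and let $\{\ell_n\}$ be a minimal $L_\infty$ model of $X$ on $\pi_*(\Omega X)\otimes\Q$ extending the Samelson bracket. Moreno-Fern\'andez \cite[Thm.~4.1]{MF} proved that the Pontryagin product on $H_*(\Omega X;\Q)$ extends to an $A_\infty$ structure $\{m_n\}$ for which the Hurewicz map is a strict $L_\infty$ embedding:
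\begin{equation}\label{anti}
\ell_n(x_1,\dots,x_n)=\sum_{\sigma\in S_n}\chi(\sigma)\,m_n(x_{\sigma(1)},\dots,x_{\sigma(n)}).
\end{equation}
An envelope $U_B(L)=(\Lambda L,\{m_n\})$ satisfying (\ref{anti}) had been built for every $L_\infty$ algebra by Baranovsky \cite{Bar}. Khoroshkin and Tamaroff \cite{KT} later showed that these two envelopes and that of Lada and Markl \cite{LM} have the same homotopy type.

Much less is known about the coproduct. Baranovsky observed that it is a strict morphism $U_B(L)\to U_B(L\times L)$. However, the structure on the target is made from $L$, so this does not define a class of Hopf algebras to which a converse could apply. In the setting of $\infty$-categories, the derived enveloping Hopf algebra functor is fully faithful, by work of Gaitsgory and Rozenblyum \cite{GR} and of Heine \cite{Hei}. There the primitives are derived, and the identities hold up to coherent homotopy.

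In Def.~\ref{DefHopf} we introduce \emph{Hopf $A_\infty$ algebras}. These are cocommutative dg coalgebras $A$ in which $m_n$ is the integral, over the associahedron, of a differential form of coalgebra maps $A^{\otimes n}\to A$. Their tensor product is associative and symmetric, and $\Delta\colon A\to A\otimes A$ is a strict $A_\infty$ morphism. Our first result is Thm.~\ref{Alg}. It holds over any field of characteristic zero, with no assumption of minimality, boundedness or finite type.

\begin{thm}\label{A}
The primitives $\Pm(A)$ of a Hopf $A_\infty$ algebra form an $L_\infty$ algebra under (\ref{anti}). There is a functor $U$ from $L_\infty$ algebras and strict morphisms to conilpotent Hopf $A_\infty$ algebras, with $U(L)=\Lambda L$ as a dg coalgebra, such that
$$\Pm U(L)=L,\qquad U\Pm(A)\simeq A\ \text{ naturally},\qquad U(L\times L')=U(L)\otimes U(L').$$
On dg Lie algebras, $U$ is the classical envelope.
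\end{thm}

Thus $U$ and $\Pm$ are inverse equivalences of homotopy categories. Such an equivalence is to be expected from \cite{GR,Hei}. What is new is that it is realized on $\Lambda L$ itself, with its ordinary coproduct and its ordinary primitives.

For a connected space $X$, write $X_\Q$ for the fibrewise rationalization, which keeps $\pi_1(X)$ and rationalizes the higher homotopy groups. The topological form of the theorem is Thm.~\ref{Top}.

\begin{thm}\label{B}
Let $X$ be any pointed connected CW-complex. The Hopf algebra $H_*(\Omega X;\Q)$ extends to a Hopf $A_\infty$ algebra with $m_1=0$ which is $A_\infty$ quasi-isomorphic to $C_*(\Omega X;\Q)$. The Hurewicz map is a strict isomorphism from an $L_\infty$ model of the universal cover of $X$ onto its primitives. If $X$ is simply connected, any minimal model extending the Samelson bracket may be prescribed.

This construction is a bijection from the homotopy types $X_\Q$ to the equivalence classes of non-negatively graded Hopf $A_\infty$ algebras with $m_1=0$ whose degree zero part is a group algebra.
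\end{thm}

This contains \cite[Thm.~4.1]{MF}. Earlier models for spaces with arbitrary fundamental group use local systems of commutative dg algebras \cite{GHT} or simplicial coalgebras \cite{RWZ}. The $A_\infty$ bialgebra structure that Saneblidze and Umble \cite{SU22} put on loop space homology is of a different kind, since it also relaxes the coproduct.

Moreno-Fern\'andez conjectured that an $A_\infty$ algebra with a cocommutative conilpotent coproduct which is a strict $A_\infty$ morphism is the envelope of its primitives \cite[Conj.~4.3]{MF}. The statement leaves the structure on $A\otimes A$ unspecified. The usual choice is the product $A\otimes_\delta A$ defined by a cellular diagonal $\delta$ of the associahedra, such as that of \cite{SU04}. Thm.~\ref{CMM} covers all of these choices, and ours as well.

\begin{thm}\label{C}
The conjecture holds for strictly unital augmented $A_\infty$ algebras, for each of these tensor products: there is an $A_\infty$ isomorphism $U\Pm(A)\cong A$ compatible with the coproducts. It fails if $U$ is replaced by the Lada-Markl envelope, as suggested in \cite{MF}.
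\end{thm}

One would like two more things: a cellular diagonal in place of differential forms, and strict functoriality for all $L_\infty$ morphisms, a point left open in \cite{Bar}. Both are impossible (Thms.~\ref{NoDiag} and \ref{NoFunctor}).

\begin{thm}\label{D}
There is a simply connected space for which no strictly unital $A_\infty$ structure as in \cite[Thm.~4.1]{MF} makes the coproduct strict for any cellular diagonal. Moreover, the classical envelope does not extend to a functor on $L_\infty$ morphisms compatible with the inclusions $L\subset\Lambda L$, even for abelian $L$.
\end{thm}

For spaces that are not simply connected we classify homotopy types only, and make no claim about maps.

Several ingredients are classical. We build formal group laws degree by degree, as Lazard does \cite{Laz}, and we transfer structure in the manner of Boardman and Vogt \cite{BV}. The $A_\infty$ operad has no coassociative diagonal \cite{MS}, and the remedy of subdividing the associahedra appears in \cite{MS,Lod}. We use forms on the subdivision in order to gain cocommutativity as well.

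\subsection{Background and notation}\label{Back}

Complexes are $\Z$-graded over a field of characteristic zero, differentials have degree $-1$, and the Koszul sign rule is in force. For $A_\infty$ and $L_\infty$ algebras and their morphisms we follow \cite{LM,MF}. The right-hand side of (\ref{anti}), where $\chi(\sigma)$ is the signature times the Koszul sign, defines the $L_\infty$ algebra $A^{\Lc}$ of an $A_\infty$ algebra $A$. Indeed, antisymmetrizing the left-hand side of the $n$th Stasheff identity gives that of the $n$th Jacobi identity \cite{LM}.

We write $\mathsf A_\infty$ for the non-symmetric dg operad of cellular chains on the associahedra, and $\epsilon$ for its augmentation. A \emph{diagonal} is a map of dg operads $\delta\colon\mathsf A_\infty\to\mathsf A_\infty\otimes\mathsf A_\infty$ with $\delta(m_2)=m_2\otimes m_2$. It defines a tensor product $\otimes_\delta$ of $A_\infty$ algebras. An endomorphism of $\mathsf A_\infty$ fixing $m_2$ is the identity, because a chain of top dimension is determined by its boundary. Hence
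\begin{equation}\label{counit}
(\epsilon\otimes\id)\delta=\id=(\id\otimes\epsilon)\delta.
\end{equation}

A \emph{coalgebra} is a cocommutative, coassociative, counital dg coalgebra with a chosen group-like cycle $1$, which maps must preserve. Its complex of primitives is $\Pm(A)$. A map out of a conilpotent coalgebra is injective if it is so on primitives. The graded symmetric algebra $\Lambda V$ on a complex $V$, with its standard coproduct, is the cofree conilpotent coalgebra on $V$.

\medskip
\noindent\emph{Forms.} Let $\A_k$ be the polynomial forms on the simplex $\Delta[k]$, with $p$-forms in degree $-p$. For a simplicial set $S$, let $\A(S;V)$ be the complex of simplicial maps $S\to\A_\bullet\otimes V$. It equals $\A(S)\otimes V$ if $S$ is finite. Restriction to $S'\subset S$ is surjective, with kernel $\A(S,S';V)$. Integration over normalized chains is a natural quasi-isomorphism
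$$\textstyle\int\colon\A(S,S';V)\longrightarrow\Hom(N_*(S,S'),V),$$
and it satisfies Fubini's formula for the shuffle product of chains \cite{Dup}.

\medskip
\noindent\emph{Associahedra.} For $n\ge2$, let $K_n$ be the nerve of the poset of planar rooted trees with $n$ leaves and no unary vertices, ordered by contraction of edges. This is the barycentric subdivision of the associahedron, a ball of dimension $n-2$. Let $K_0$ and $K_1$ be points. Grafting makes $K$ a non-symmetric simplicial operad, in which composing with $K_0$ is the map $s_j\colon K_n\to K_{n-1}$ that deletes the $j$th leaf. The boundary $\partial K_n$ is the union of the \emph{facets} $\circ_i\colon K_p\times K_q\to K_n$, where $p,q\ge2$ and $p+q-1=n$. Subdivision is a map of dg operads $\mathsf A_\infty\to N_*(K)$. It sends $m_n$ to a fundamental chain $\kappa_n$ of $(K_n,\partial K_n)$.

We often use the following \emph{inductive principle}. Let $O$ be a non-symmetric simplicial operad in which $O(0)$ is a point, called the unit. Suppose that a morphism $\mu\colon K\to O$ has been defined in arities less than $n$. To extend it to arity $n$, we need a map $\mu_n$ which equals $\mu_p\circ_i\mu_q$ on each facet, and which becomes $\mu_{n-1}s_j$ when the unit is put in the $j$th slot. There are no other requirements. By the operad axioms, any two of these agree where they overlap. So, for operations on a pointed space or on a coalgebra, $\mu_n$ is prescribed over $\partial K_n$ and on the \emph{fat wedge} of inputs containing a unit, and any extension will do.

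\section{The universal enveloping $A_\infty$ algebra as a formal group law}

For a coalgebra $A$, let $\End_A(n)$ be the simplicial set whose $k$-simplices are the maps of $\A_k$-coalgebras $\A_k\otimes A^{\otimes n}\to\A_k\otimes A$. These form an operad, and $\End_A(0)$ is a point.

\begin{definition}\label{DefHopf}
A \emph{Hopf $A_\infty$ algebra} is a coalgebra $A$ with a morphism of operads $K\to\End_A$. Equivalently, it has chain maps
$$\mu_n\colon A^{\otimes n}\to\A(K_n)\otimes A,\qquad n\ge0,$$
whose $\A(K_n)$-linear extensions are coalgebra maps, such that $\mu_0=1$, $\mu_1=\id$, and $\mu_{p+q-1}$ pulls back to $\mu_p\circ_i\mu_q$ on $K_p\times K_q$ for all $p\ge1$, $q\ge0$. A \emph{morphism} is a coalgebra map commuting with every $\mu_n$. A \emph{homotopy} between two structures on $A$ is a system of maps $\Delta[1]\times K_n\to\End_A(n)$ which satisfies the same identities and restricts to the given structures at the two ends.
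\end{definition}

By the formulas of Stokes and Fubini, the maps $m_1=d$ and $m_n=\int_{\kappa_n}\mu_n$ make $A$ an $A_\infty$ algebra. It is strictly unital, because $K_{n-1}$ carries no $(n-2)$-forms for $n\ge3$. The diagonals of the $K_n$ make a tensor product of Hopf $A_\infty$ algebras into another one, which is their categorical product. The counit and the coproduct are morphisms. In particular, they are strict $A_\infty$ morphisms.

\begin{theorem}\label{Alg}
\begin{enumerate}
\item[(i)] For every Hopf $A_\infty$ algebra $A$, the primitives form an $L_\infty$ subalgebra of $A^{\Lc}$. If $A$ is conilpotent, there is a natural isomorphism of coalgebras $A\cong\Lambda\Pm(A)$.
\item[(ii)] For every $L_\infty$ algebra $L$, there is a Hopf $A_\infty$ structure $U(L)$ on $\Lambda L$ with $\Pm U(L)=L$. It is given by universal formulas in the brackets, and so is functorial for strict morphisms.
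\item[(iii)] If $A$ is conilpotent, its structure is homotopic to that of $U\Pm(A)$, and there are natural quasi-isomorphisms of conilpotent Hopf $A_\infty$ algebras $A\leftarrow A^I\to U\Pm(A)$. The functors $U$ and $\Pm$ become inverse equivalences once quasi-isomorphisms are inverted.
\item[(iv)] $U(L\times L')=U(L)\otimes U(L')$. If $L$ is a dg Lie algebra, then $U(L)$ is its classical envelope, identified with $\Lambda L$ by symmetrization.
\end{enumerate}
\end{theorem}

Part (i) rests on two lemmas. We state them in a form that also serves in Section~\ref{Comp}.

\begin{lemma}\label{Commute}
Let $A$ be a Hopf $A_\infty$ algebra, or a strictly unital $A_\infty$ algebra with $A\otimes A$ meaning $A\otimes_\delta A$. Then $\iota(a,b)=a\otimes1+1\otimes b$ is a strict $L_\infty$ morphism $A^{\Lc}\times A^{\Lc}\to(A\otimes A)^{\Lc}$. Consequently, the primitives of a strict coproduct form an $L_\infty$ subalgebra of $A^{\Lc}$.
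\end{lemma}

\begin{proof}
The claim is clear in arities $1$ and $2$. Let $n\ge3$, and evaluate the operation $m_n$ of $A\otimes A$ on $i$ inputs of the form $a\otimes1$ and $j=n-i$ inputs of the form $1\otimes b$, in any order. If $j=0$, the result is $m_n(a_1,\dots,a_n)\otimes1$; for a diagonal this is (\ref{counit}). The case $i=0$ is symmetric.

Suppose that $i,j>0$. After the units are deleted, the two tensor factors are operations of arities $i$ and $j$. So they come from forms, or from cells, of dimensions at most $\max(i-2,0)$ and $\max(j-2,0)$. The sum of these numbers is less than $n-2$, so the result is zero. This proves that $\iota$ is strict.

For primitive $x_1,\dots,x_n$, put $y=\ell_n(x_1,\dots,x_n)$. Then $\Delta y=\ell_n(\iota(x_1,x_1),\dots,\iota(x_n,x_n))=\iota(y,y)$, so $y$ is primitive.
\end{proof}

The next lemma combines the non-associative Poincar\'e-Birkhoff-Witt theorem (compare \cite{PI}) with the weight decomposition of \cite{Pat}.

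\begin{lemma}\label{PBW}
Let $A$ be a conilpotent coalgebra, let $L=\Pm(A)$, and let $m_2\colon A\otimes A\to A$ be a coalgebra map with two-sided unit $1$. Then
\begin{equation}\label{sym}
s(x_1\cdots x_k)=\frac1{k!}\sum_{\sigma\in S_k}\pm\,(\cdots(x_{\sigma(1)}x_{\sigma(2)})\cdots)x_{\sigma(k)}
\end{equation}
is an isomorphism of coalgebras $\Lambda L\to A$. Moreover, there is a unique coalgebra isomorphism $\Lambda L\cong A$ which is the identity on $L$ and under which $m_2\Delta$ acts as $2^k$ on $\Lambda^kL$. It is natural.
\end{lemma}

\begin{proof}
The coproduct of a left-normed product of primitives is the sum, over all splittings of its factors into two subsets, of the corresponding left-normed products. So $s$ is a coalgebra map. It is injective because it is so on primitives.

Let $a$ lie in the kernel of the counit, and suppose that its reduced coproduct with $k+1$ factors vanishes. Its reduced coproduct with $k$ factors is then a symmetric tensor in $L^{\otimes k}$, hence equal to that of $s(u)$ for some $u\in\Lambda^kL$. Induction on $k$ shows that $s$ is surjective.

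The map $\Psi=m_2\Delta$ is a coalgebra endomorphism and equals $2$ on $L$. So it preserves the filtration by word length and acts as $2^k$ on the $k$th quotient. These scalars are distinct, so the eigenspaces of $\Psi$ split the filtration. They are subcomplexes, and they grade the coalgebra. This identifies $A$ naturally with its associated graded $\Lambda L$. For uniqueness, a coalgebra automorphism of $\Lambda L$ that preserves word length is determined by its restriction to $L$.
\end{proof}

We now express the structure in these coordinates. A coalgebra map $(\Lambda V)^{\otimes n}\to\Lambda V$ is determined by its projection to $V$, which we write as a power series $\varphi(x_1,\dots,x_n)$ with variables in $V$. Composition becomes substitution, inserting the unit sets a variable to zero, and $\Delta$ becomes $x\mapsto(x,x)$.

We allow parameters in a finite simplicial set $S$. For a complex $E$ of $S_w$-modules, put
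$$E\{V\}=\Hom_{S_w}\big(V^{\otimes w},\,E\otimes\A(S)\otimes V\big).$$
This functor is exact in $E$. Let $Q_w(n)$ be spanned by the words of length $w$ in $x_1,\dots,x_n$, with $S_w$ permuting the positions. The homogeneous series of weight $w$ then form $Q_w(n)\{V\}$.

A \emph{law on $V$ over $S$} is a sequence of series $\varphi_n=\sum_{w\ge1}\varphi_n^w$, with $\varphi_n^w\in(\A(K_n)\otimes Q_w(n))\{V\}$ of degree zero, such that $\varphi_0=0$, $\varphi_1=x_1$, and
\begin{align}
(\circ_i)^*\varphi_{p+q-1}&=\varphi_p\big(x_1,\dots,\varphi_q(x_i,\dots,x_{i+q-1}),\dots,x_{p+q-1}\big)\qquad(p\ge1,\ q\ge0),\label{La}\\
\varphi_2(x,x)&=2x,\label{Lb}\\
d\varphi_n&=0.\label{Lc}
\end{align}
Here $d$ is the total differential. By Lemma~\ref{PBW}, conilpotent Hopf $A_\infty$ algebras amount to laws over a point, and their morphisms to linear maps preserving the laws. A law over $\Delta[1]$ gives a homotopy. By Lemma~\ref{Commute}, a law has \emph{brackets}, which make $\A(S)\otimes V$ an $\A(S)$-linear $L_\infty$ algebra.

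\begin{proposition}\label{Lift}
Let $S'\subset S$ be finite simplicial sets. Let $\{\ell_n\}$ be an $\A(S)$-linear $L_\infty$ structure on $\A(S)\otimes V$ whose $\ell_1$ is the given differential. Then every law over $S'$ with brackets $\ell_n|_{S'}$ extends to a law over $S$ with brackets $\ell_n$. The extension can be chosen naturally for linear maps $V\to V'$ that preserve the data.
\end{proposition}

The proof is an induction on the weight, and we first isolate its linear part. Fix $w\ge2$. Let $\bar Q(n)\subset Q_w(n)$ be spanned by the words in which all $n$ letters occur. It vanishes for $n>w$, and $\bar Q(w)$ is the regular representation. Let $\partial_i^q\colon\bar Q(p)\to\bar Q(p+q-1)$ substitute $x_i+\dots+x_{i+q-1}$ for $x_i$, renumber the later letters, and discard the words that miss a letter. Define
$$E=\bigoplus_{n=2}^w\A(K_n)\otimes\bar Q(n),\qquad
\Gamma(\alpha)=\Big(\alpha_2(x,x),\ \big((\circ_i)^*\alpha_{p+q-1}-\partial_i^q\alpha_p\big)_{p,q,i}\Big).$$
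The indices run over the facets of $K_3,\dots,K_w$, and $\alpha_p$ is pulled back along $K_p\times K_q\to K_p$. The map $\Gamma$ is an equivariant chain map.

Let $\sgn$ be the sign representation, placed in degree $2-w$. Let $\rho\colon E\to\sgn$ integrate $\alpha_w$ over $\kappa_w$ and then antisymmetrize. The degree zero elements of $\sgn\{V\}$ are the skew-symmetric operations of degree $w-2$. We scale $\rho$ so that the $w$th bracket of a law is $\rho(\alpha)$, where $\alpha_n$ is the $\bar Q(n)$-component of $\varphi_n^w$.

\begin{lemma}\label{Linear}
The restriction of $\rho$ to $D=\Ker\Gamma$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
With differential $\partial=\sum_i(-1)^i\partial_i^2$, the complex
$$\bar Q(1)\to\bar Q(2)\to\dots\to\bar Q(w)$$
is the multilinear part of the cobar construction of a symmetric coalgebra. It is exact except at the last term, where antisymmetrization identifies the cokernel with $\sgn$. This is the Koszul duality of symmetric and exterior algebras \cite{LV}.

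Let $e\colon\bar Q(2)\to\bar Q(1)$ set $x_1=x_2$. Then $e\partial=-(2^w-2)\neq0$ on $\bar Q(1)$, so $\Ker e$ is a complement of $\partial\bar Q(1)$. Hence
$$C=\big(\Ker e\to\bar Q(3)\to\dots\to\bar Q(w)\big)$$
is also a resolution of $\sgn$.

Consider the map $D\to C$, $\alpha\mapsto(\int_{\kappa_n}\alpha_n)_n$. On a facet $K_p\times K_q$ the form $\alpha_n$ is pulled back from $K_p$, so only the facets with $q=2$ contribute to Stokes' formula. They contribute the differential of $C$, up to a sign depending only on $n$. So we have a chain map.

Filter $D$ by the conditions $\alpha_2=\dots=\alpha_{n-1}=0$. Any partial solution $(\alpha_2,\dots,\alpha_n)$ of $\Gamma\alpha=0$ extends to a full one. Indeed, on the face indexed by a tree whose root has $p$ branches, all facets prescribe the same form, namely $\alpha_p$ evaluated on the sums of the letters in each branch; and forms extend from the boundary. So the successive quotients of $D$ are $\Ker e$ and the complexes $\A(K_n,\partial K_n)\otimes\bar Q(n)$ for $n\ge3$. Integration is a quasi-isomorphism on each of them. Thus $D\to C\to\sgn$ is a quasi-isomorphism, and it is necessarily surjective.
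\end{proof}

\begin{proof}[Proof of Proposition \ref{Lift}]
For each $w$ we fix, independently of $V$, three equivariant linear maps: a map $\lambda$ with $\Gamma\lambda\Gamma=\Gamma$, a section $\tau\colon\sgn\to D$ of $\rho$, and a contracting homotopy $h$ of the acyclic complex $Z=D\cap\Ker\rho$, extended linearly to $E$. We also fix a linear section $j$ of $\A(S)\to\A(S')$.

Put $\varphi_n^1=x_1+\dots+x_n$. Suppose that the terms of weight less than $w$ have been constructed, that they satisfy (\ref{La})--(\ref{Lc}) in those weights, and that they have the required brackets and restrictions.

The case $q=0$ of (\ref{La}) expresses all the $\varphi_n^w$ through their $\bar Q$-components. So the unknown is an element $\alpha\in E\{V\}$ of degree zero. The facet equations in (\ref{La}) need only be imposed on words containing all the letters, because on the other words they follow from equations of lower arity. In particular, they impose nothing new in arities above $w$. Together with (\ref{Lb}), they read
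$$\Gamma\alpha=r,$$
where $r$ is obtained by substitution from the terms of lower weight. Thus $dr=0$.

\emph{Step 1.} This equation has a solution. Indeed, take $\alpha_2=0$ and apply the inductive principle to the operad of series truncated at weight $w$, not required to be closed. At each stage one only has to extend a form from $\partial K_n$ to $K_n$. It follows that $\lambda r$ is a solution. So is
$$\alpha=\lambda r+\tau(\ell_w-\rho\lambda r),$$
which also satisfies $\rho(\alpha)=\ell_w$.

\emph{Step 2.} We claim that $d\alpha\in Z\{V\}$. First, $\Gamma d\alpha=dr=0$. Next, $\alpha$ and the lower terms define maps $\mu_n$ and $m_n=\int_{\kappa_n}\mu_n$ on inputs of total word length at most $w$. By (\ref{La}) and the formulas of Stokes and Fubini, $\int_{\kappa_w}d\mu_w$ is, up to sign, the left-hand side of the $w$th Stasheff identity.

Restrict this equality to $V^{\otimes w}$, antisymmetrize, and project to $V$. On one side we get $\pm\rho(d\alpha)$. For $k<w$, the antisymmetrization of $m_k$ on $V^{\otimes k}$ takes values in $V$, since the proof of Lemma~\ref{Commute} involves only weights up to $k$. By induction it equals $\ell_k$. For $k=w$, its projection to $V$ is $\rho(\alpha)=\ell_w$. So on the other side we get the left-hand side of the $w$th Jacobi identity for $\{\ell_n\}$, which is zero. This proves the claim.

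Replace $\alpha$ by $\alpha-h\,d\alpha$. Now $d\alpha=0$, and $\Gamma\alpha$ and $\rho(\alpha)$ are unchanged.

\emph{Step 3.} Let $c$ be the weight $w$ part of the given law minus $\alpha|_{S'}$. It is a cycle of $Z\{V\}$ over $S'$, so $c=dhc$. Then $\alpha+d(jhc)$ has all the required properties.

Only substitution, the differential and the fixed linear maps were used, so the construction is natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Alg}]
Part (i) follows from Lemmas \ref{Commute} and \ref{PBW}.

For (ii), apply Prop.~\ref{Lift} with $S$ a point and $S'$ empty. By induction, each $\varphi_n^w$ is a finite sum of forms multiplied by composites of the $\ell_k$, $k\ge2$, and this expression does not depend on $L$. Here one uses the Jacobi identities to rewrite the differential of such a composite.

For (iii), put $L=\Pm(A)$. The laws of $A$ and of $U(L)$ have the same brackets. Prop.~\ref{Lift} for $\partial\Delta[1]\subset\Delta[1]$, with constant brackets, gives a natural homotopy between them. Extending its coefficients $\A_1$-multilinearly, we obtain a law over a point on the complex $\A_1\otimes L$. This is $A^I$. Evaluation at the two ends gives the quasi-isomorphisms. Finally, $\Lambda$ preserves and reflects quasi-isomorphisms, so both $U$ and $\Pm$ preserve them.

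For (iv), the two projections induce a morphism $U(L\times L')\to U(L)\otimes U(L')$, which is the standard isomorphism of coalgebras. If $L$ is a dg Lie algebra, every non-zero composite of brackets has degree zero. The $\varphi_n$ are then closed $0$-forms, hence constant. So $U(L)$ is a dg Hopf algebra with primitives $L$. By Lemma~\ref{PBW}, the canonical map to it from the classical envelope is an isomorphism. Symmetrization has the property that characterizes the coordinates in that lemma, which gives the last claim.
\end{proof}

\section{The Cartier-Milnor-Moore conjecture and comparison with other envelopes}\label{Comp}

We first give the precise form of \cite[Conj.~4.3]{MF} that we prove. We write $A^+$ for the kernel of the counit of $A$.

\begin{theorem}\label{CMM}
Let $A$ be a conilpotent Hopf $A_\infty$ algebra. Alternatively, let $A$ be a strictly unital $A_\infty$ algebra and a conilpotent coalgebra, with the same differential and unit, such that the counit and $\Delta\colon A\to A\otimes_\delta A$ are strict $A_\infty$ morphisms for some diagonal $\delta$.

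Then $L=\Pm(A)$ is an $L_\infty$ subalgebra of $A^{\Lc}$, and its inclusion extends to an $A_\infty$ isomorphism $F\colon U(L)\to A$ such that $F_1$ is an isomorphism of coalgebras. Moreover, there is an $A_\infty$ isomorphism $F'\colon(U(L)\otimes U(L))^+\to(A\otimes A)^+$ with
$$F'_1=F_1\otimes F_1\qquad\text{and}\qquad\Delta\circ F=F'\circ\Delta\ \text{ on }U(L)^+.$$
\end{theorem}

The proof uses the following extension property of $U$.

\begin{lemma}\label{Extend}
Let $A$ be any $A_\infty$ algebra, and let $f\colon L\to A^{\Lc}$ be a strict $L_\infty$ morphism. Then there is an $A_\infty$ morphism $F\colon U(L)^+\to A$ whose first component is given by (\ref{sym}) applied to the $f(x_i)$. It is natural for commutative squares of strict morphisms.
\end{lemma}

\begin{proof}
Let $M(a)$ be the multilinear part of the free $A_\infty$ algebra on $a$ cycles of degree zero. Its homology is concentrated in degree zero, where it is the multilinear part of the tensor algebra. We construct $F_k$ on $\Lambda^{a_1}L\otimes\dots\otimes\Lambda^{a_k}L$ as the value, on the $f(x_i)$, of an element of $M(a)$, where $a=\sum a_i$. This element will have degree $k-1$, be invariant under $\prod S_{a_i}$, and not depend on $f$. Naturality follows.

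The map $F_1$ is a chain map of this kind. Suppose that $F_1,\dots,F_{k-1}$ have been found. The $k$th equation for an $A_\infty$ morphism says that the boundary of $F_k$ is a certain cycle $O_k$, made from the lower $F_j$ and the operations of $U(L)$ and $A$. Since $f$ is strict and $U(L)$ is given by universal formulas, $O_k$ is the value of an element $o\in M(a)$ of degree $k-2$. Taking $A$ free, $L=A^{\Lc}$ and $f=\id$ shows that $o$ is an invariant cycle.

If $k\ge3$, then $o$ is a boundary for degree reasons. If $k=2$, take $A$ to be a tensor algebra. By Thm.~\ref{Alg}(iv), $F_1$ is then multiplicative, so the homology class of $o$ vanishes. In both cases, averaging a chain with boundary $o$ gives $F_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CMM}]
By Lemma~\ref{Commute}, $L$ is an $L_\infty$ subalgebra. Apply Lemma~\ref{Extend} to $L\subset A^+$, and extend the result to a strictly unital morphism $F$. By Lemma~\ref{PBW}, $F_1$ is an isomorphism of coalgebras. So $F$ is an $A_\infty$ isomorphism.

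Now apply Lemma~\ref{Extend} to $\iota\colon L\times L\to(A\otimes A)^+$, and call the result $F'$. Since $\Delta x=\iota(x,x)$ for $x\in L$, naturality gives $\Delta F=F'\Delta$. The binary product of $A\otimes A$ is componentwise, so (\ref{sym}) gives $F_1'=F_1\otimes F_1$.
\end{proof}

\begin{remark}
The Lada-Markl envelope $\mathcal U$, the left adjoint of $(-)^{\Lc}$, cannot replace $U$ in Thm.~\ref{CMM}. Let $A$ be the polynomial Hopf algebra on a primitive $x$ of degree zero. All antisymmetrized operations of arity at least two vanish on $(x,\dots,x)$, so $\mathcal U\Pm(A)$ is the free $A_\infty$ algebra on $x$. It contains the non-zero element $m_3(x,x,x)$ of degree one, so it is not isomorphic to $A$. This completes the proof of Thm.~\ref{C}.
\end{remark}

\begin{corollary}
For every $L$, the envelope $U(L)$ is $A_\infty$ isomorphic to $U_B(L)$. If $L$ is minimal, it is also isomorphic to the envelope of \cite{MF} and quasi-isomorphic to $\mathcal U(L)$.
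\end{corollary}

\begin{proof}
The inclusion $L\subset U_B(L)^{\Lc}$ is strict, and the binary product of $U_B(L)$ is that of $\Lambda L$ plus terms of smaller word length \cite{Bar}. So the map $F_1$ of Lemma~\ref{Extend} is bijective. The rest follows from the comparison in \cite{KT}.
\end{proof}

Baranovsky assigns an $A_\infty$ morphism to every $L_\infty$ morphism, and shows that composition is preserved up to homotopy. The next result shows that no construction can do better.

\begin{theorem}\label{NoFunctor}
Consider finite dimensional positively graded vector spaces as $L_\infty$ algebras with zero brackets, together with all $L_\infty$ morphisms between them. There is no functor $F$ from this category to $A_\infty$ algebras and $A_\infty$ morphisms such that:
\begin{enumerate}
\item[(a)] $F(V)$ is the commutative algebra $\Lambda^+V$, and $F(f)=\Lambda^+f$ for strict $f$;
\item[(b)] $F(f)_1$ restricts to $f_1$ on $V$, and the antisymmetrization of $F(f)_2$ restricts to $f_2$ on $V\otimes V$.
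\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ have a basis $x,y,u,v$ with $|x|=|y|=2$ and $|u|=|v|=5$. For $z\in V_5$, let $f^z$ have linear part $\id$, with $f_2^z(x,y)=-f_2^z(y,x)=z$ and no other non-zero term. Then $f^uf^v=f^{u+v}$. Write $F^z=F(f^z)$.

A linear automorphism $T$ of $V$ with determinant $t$ on $V_2$ conjugates $f^z$ to $f^{Tz/t}$. By (a), $\Lambda T$ does the same to $F^z$. So $G=F^u$ is $SL(V_2)$-equivariant, and it preserves the two gradings in which $(x,y,u,v)$ have weights $(1,1,2,0)$ and $(0,0,0,1)$. The map $G_1$ is multiplicative, so it is the identity by (b). Hence
\begin{equation}\label{coc}
G_2(ab,c)+G_2(a,b)c=G_2(a,bc)+(-1)^{|a|}aG_2(b,c).
\end{equation}

Let $a,b$ be homogeneous polynomials in $x,y$ of degrees $p,q$. Weights, degrees and the Clebsch-Gordan rule force
$$G_2(a,b)=c_{pq}\,u\,(\partial_xa\,\partial_yb-\partial_ya\,\partial_xb).$$
By (b), $c_{11}=\frac12$. Equation (\ref{coc}) on $(x,x,y)$ and on $(x,y,x)$ gives $2c_{21}=c_{12}+\frac12$ and $c_{21}+c_{12}=1$. So $c_{21}=\frac12$. Also, $G_3(x^2,y,y)$ has weights $(4,0)$ and degree $10$, so it vanishes. By conjugation, for every $z\ne0$,
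$$F_2^z(x^2,y)=zx,\qquad F_2^z(y,y)=0,\qquad F_3^z(x^2,y,y)=0.$$

Next, $G_2(v,x)=0$ by weights and degrees. On quadratic polynomials, $G_2(v,-)$ is $uv$ times an $SL(V_2)$-invariant functional, so $G_2(v,xy)=0$. Equation (\ref{coc}) on $(v,x,y)$ now gives $G_2(vx,y)=\pm\frac12uv$. Therefore
$$0=F_3^{u+v}(x^2,y,y)=(F^uF^v)_3(x^2,y,y)=\pm G_2(vx,y)\ne0,$$
a contradiction.
\end{proof}

\section{The Milnor-Moore infinity theorem for connected spaces}

From now on the ground field is $\Q$. An algebra over $K$ in simplicial sets is an $A_\infty$ space with a strict unit, which we take as base point. Since every $K_n$ is contractible, $K$-algebras and simplicial monoids have equivalent homotopy theories \cite{BM}. So the classifying space functor $B$ identifies the homotopy category of $K$-algebras whose $\pi_0$ is a group with that of pointed connected spaces \cite{Sta,BV}.

A positively graded $L_\infty$ algebra $L$ is a \emph{model} of a simply connected space $X$ if its Maurer-Cartan space $\MC_\bullet(L)$ is equivalent to $X_\Q$. See \cite{Ber15}, and \cite{FFM} for the agreement with Quillen's models.

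\subsection{The theorem and the classification of homotopy types}

For a coalgebra $A$, let $\real A$ be the simplicial set of group-like cycles of degree zero in $\A_\bullet\otimes A$. This functor takes tensor products to products. So a Hopf $A_\infty$ structure on $A$ makes $\real A$ a $K$-algebra.

We call a Hopf $A_\infty$ algebra $H$ a \emph{minimal loop model} if it is non-negatively graded, has zero differential, and $H_0$ is a group Hopf algebra $\Q[\pi]$. Two minimal loop models are \emph{equivalent} if their structures become homotopic under some isomorphism of coalgebras. Two $L_\infty$ structures are \emph{isotopic} if they are related by an $L_\infty$ isomorphism with linear part $\id$.

\begin{theorem}\label{Top}
Let $X$ be a pointed connected CW-complex. The Hopf algebra $H=H_*(\Omega X;\Q)$ extends to a minimal loop model with the following properties.
\begin{enumerate}
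\item[(i)] $B\real H\simeq X_\Q$, and $(H,\{m_n\})$ is $A_\infty$ quasi-isomorphic to $C_*(\Omega X;\Q)$.
\item[(ii)] The Hurewicz map identifies $V=\pi_{\ge1}(\Omega X)\otimes\Q$ with $\Pm(H)$, and the brackets (\ref{anti}) make $V$ a model of the universal cover of $X$. Every isotopic $L_\infty$ structure on $V$ arises from a homotopic structure on $H$.
\item[(iii)] If $X$ is simply connected and $L=(V,\{\ell_n\})$ is any minimal model in which $\ell_2$ is the Samelson bracket, one may take $H=U(L)$.
\end{enumerate}
Moreover, $H\mapsto B\real H$ is a bijection from the equivalence classes of minimal loop models to the homotopy types of pointed connected spaces whose groups $\pi_n$, $n\ge2$, are rational vector spaces.
\end{theorem}

We begin with some remarks on $\real{-}$. Call a coalgebra \emph{split} if it has the form $\Q[\pi]\otimes\Lambda V$, with $\pi$ a pointed set and $V$ a positively graded complex. A minimal loop model $H$ is split. Indeed, $m_2$ is associative, so $H$ is the direct sum of the translates by $\pi$ of the irreducible component $H^e$ of $1$, and $H^e\cong\Lambda\Pm(H)$ by Lemma~\ref{PBW}.

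For a split coalgebra $A$, the map $(g,v)\mapsto g\otimes\exp(v)$ gives
\begin{equation}\label{real}
\real A=\pi\times Z_0(\A_\bullet\otimes V).
\end{equation}
The second factor is a simplicial vector space with homotopy groups $H_*(V)$. Suppose that the differential is zero, and let $S$ be finite and connected. By cofreeness, a map $S\to\End_A(n)$ amounts to a pointed function $\pi^n\to\pi$ together with a cycle of degree zero in $\Hom(A^{\otimes n},\A(S)\otimes V)$ vanishing on $1$. We call this cycle the \emph{$V$-component}. All the exponentials involved are finite sums, for degree reasons.

Integrating each simplex gives a natural chain map $\int\colon N_*\real A\to A$. By Fubini's formula it is compatible with tensor products. Hence it induces a coalgebra map in homology, and it is a strict $A_\infty$ morphism when $A$ is a Hopf $A_\infty$ algebra. For split $A$ it is a quasi-isomorphism. Indeed, the homology of $Z_0(\A_\bullet\otimes V)$ is the free commutative algebra on its homotopy groups \cite{MM}, and $\int$ is multiplicative and is the identity on these generators.

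\begin{lemma}\label{Transfer}
Let $G$ be a $K$-algebra, and let $H$ be a split coalgebra with zero differential. Let $(p,\theta)\colon Y\to G\times\real H$ be a pointed Kan fibration such that $p$ is a trivial fibration and $\theta$ is a rational homology isomorphism. Then there are a $K$-algebra structure on $Y$ and a Hopf $A_\infty$ structure on $H$ for which $p$ and $\theta$ are maps of $K$-algebras. Any two structures on $H$ with this property are homotopic.
\end{lemma}

\begin{proof}
We construct $\mu_n\colon S\to\End_H(n)$ and $\nu_n\colon S\times Y^n\to Y$ by the inductive principle. For existence, take $(S,S')=(K_n,\partial K_n)$. For uniqueness, take $S=\Delta[1]\times K_n$ and $S'=\partial\Delta[1]\times K_n\cup\Delta[1]\times\partial K_n$. At stage $n$, the map $\mu_n$ is prescribed over $S'$ and on the fat wedge. The map $\nu_n$ is prescribed on the corresponding subspace
$$W=S'\times Y^n\ \cup\ S\times(\text{fat wedge of }Y^n).$$
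These data are compatible with $p$ and $\theta$.

Since $p$ is a trivial fibration, $\nu_n|_W$ extends to a map $\nu'$ covering the operation of $G$. By (\ref{real}), $\theta\nu'$ consists of a function $\pi^n\to\pi$ and a cycle $b\in\A(S\times Y^n;V)$. We take this function as the first component of $\mu_n$. Pulling back along $\theta^n$ gives a chain map
$$\theta^*\colon\Hom(H^{\otimes n},\A(S)\otimes V)\longrightarrow\A(S\times Y^n;V).$$
It restricts to a map between the subcomplexes of elements that vanish where values are prescribed,
$$M=\Hom\big((H/\Q1)^{\otimes n},\A(S,S')\otimes V\big)\longrightarrow M'=\A(S\times Y^n,W;V).$$
This restriction is a quasi-isomorphism. This follows by integration and the K\"unneth theorem, because $\int\circ\,\theta_*\colon H_*(Y;\Q)\to H$ is an isomorphism.

Extend the prescribed $V$-component of $\mu_n$ to any element $a$ of degree zero. Then $da\in M$ is a cycle, and $\theta^*da=d(\theta^*a-b)$ with $\theta^*a-b\in M'$. So $da$ is a boundary in $M$, and after changing $a$ by an element of $M$ we have $da=0$. After a further change by a cycle of $M$, we have $\theta^*a-b=dc$ with $c\in M'$. We take $a$ as the $V$-component of $\mu_n$.

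Let $t$ be the coordinate on a new interval. The form $b+d(tc)$ is a homotopy, relative to $W$, from $\theta\nu'$ to $\real{\mu_n}\circ\theta^n$. Pair it with the constant homotopy in $G$, and lift it through $(p,\theta)$ relative to $W$, starting at $\nu'$. The end of the lift is the required $\nu_n$.
\end{proof}

\begin{lemma}\label{Deloop}
Homotopic structures on a split coalgebra $A$ give weakly equivalent $K$-algebras $\real A$. If $A$ is a conilpotent Hopf $A_\infty$ algebra and $L=\Pm(A)$ is positively graded, then $B\real A\simeq\MC_\bullet(L)$.
\end{lemma}

\begin{proof}
A homotopy makes $\real A^{\Delta[1]}$ a $K$-algebra, and evaluation at the two ends gives the required equivalences.

By Thm.~\ref{Alg}(iii), we may now assume that $A=U(L)$. A quasi-free resolution connects $L$ to a dg Lie algebra by strict quasi-isomorphisms of positively graded $L_\infty$ algebras \cite{LV}. Both $\real{U(-)}$ and $\MC_\bullet$ turn these into weak equivalences, by (\ref{real}) and \cite{Ber15}. So we may assume that $L$ is a dg Lie algebra. By Thm.~\ref{Alg}(iv), $\real{U(L)}$ is then the simplicial group $\exp Z_0(\A_\bullet\otimes L)$. Its classifying space is $\MC_\bullet(L)$, by a theorem of Berglund \cite{Ber23}.
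\end{proof}

\begin{proof}[Proof of Theorem \ref{Top}]
(i) Let $G$ be a simplicial group modelling $\Omega X$, let $\pi=\pi_1(X)$, and put $H=\Q[\pi]\otimes\Lambda V$. As a pointed simplicial set, $G$ is the product of $\pi$ and its identity component. The rational Hurewicz map of that component is injective \cite{MM}. A retraction of it is a cohomology class with values in $V$, which defines a pointed map $G\to\real H$. This map is bijective on $\pi_0$ and rationalizes the higher homotopy groups, so it is a rational homology isomorphism.

Factor its graph $G\to G\times\real H$ as a trivial cofibration $G\to Y$ followed by a fibration, and apply Lemma~\ref{Transfer}. We obtain maps of $K$-algebras $G\leftarrow Y\to\real H$, so $B\real H\simeq X_\Q$. We also obtain strict $A_\infty$ quasi-isomorphisms
$$N_*G\longleftarrow N_*Y\longrightarrow N_*\real H\longrightarrow H.$$
In homology they identify $H$ with the Hopf algebra $H_*(\Omega X;\Q)$, and the inclusion of $V$ with the Hurewicz map.

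(ii) The component $H^e=\Lambda V$ is a Hopf $A_\infty$ subalgebra, and $\real{H^e}$ is the identity component of $\real H$. So $B\real{H^e}$ is the universal cover of $X_\Q$, and Lemma~\ref{Deloop} shows that $\Pm(H)$ is a model of it.

An isotopy is an automorphism $e^\xi$ of the coalgebra $\Lambda sV$, where $\xi$ is a coderivation that lowers word length. Conjugating the differential of $\A_1\otimes\Lambda sV$ by $e^{t\xi}$ gives an $\A_1$-linear $L_\infty$ structure joining the two given ones. By Prop.~\ref{Lift} for $\{0\}\subset\Delta[1]$, it comes from a homotopy of structures on $H^e$ which starts at ours.

We extend this homotopy to $H$ by the inductive principle. In arity $n$, the function $\pi^n\to\pi$ is the product. The $V$-component is prescribed over $\{0\}\times K_n\cup\Delta[1]\times\partial K_n$, on the fat wedge, and on $(H^e)^{\otimes n}$. The forms on $\Delta[1]\times K_n$ vanishing on that subcomplex form an acyclic complex, so a closed extension exists. Along the homotopy, the $0$-form part of $\mu_2$ is closed, hence constant. So the product $m_2$ does not change. Property (i) is preserved, by Lemma~\ref{Deloop} and the quasi-isomorphism $N_*\real H\to H$.

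(iii) With $m_2$ and $\Delta$, $U(L)$ is a connected cocommutative Hopf algebra with primitives $(V,\ell_2)$. The classical theorem \cite{MM} identifies it with $H_*(\Omega X;\Q)$, compatibly with the Hurewicz map. By Lemma~\ref{Deloop}, $B\real{U(L)}\simeq X_\Q$. The quasi-isomorphism $N_*\real{U(L)}\to U(L)$ gives the rest of (i).

It remains to prove the bijection. The map is well defined by Lemma~\ref{Deloop} and (\ref{real}), and it is surjective by (i). Suppose that $B\real{H^0}\simeq B\real{H^1}$ for two minimal loop models. Both $\real{H^j}$ are Kan complexes, so there are weak equivalences $\theta_j\colon G\to\real{H^j}$ from one cofibrant $K$-algebra $G$. Use $\int\circ\,(\theta_j)_*$ to identify both coalgebras with $H=H_*(G;\Q)$, and fix a splitting of $H$. Then $\theta_0$ and $\theta_1$ agree on $\pi_0$, and their $V$-valued forms have the same integrals over all cycles. So they are homotopic as pointed maps.

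Let $Y_j\to G\times\real H$ be the mapping path fibration of $\theta_j$. It is a map of $K$-algebras for the $j$th structure on $H$. The two fibrations are pointed fibre homotopy equivalent. Factor the graph $Y_0\to Y_0\times_{G\times\real H}Y_1$ of such an equivalence as a trivial cofibration $Y_0\to Y$ followed by a fibration. Both maps $Y\to Y_j$ are trivial fibrations over $G\times\real H$. By the inductive principle, the $K$-algebra structure of each $Y_j$ lifts to $Y$. So both structures on $H$ have the property in Lemma~\ref{Transfer} for the same $Y$, and they are homotopic.
\end{proof}

\subsection{An example. Cellular diagonals do not suffice}

Markl and Shnider \cite{MS} proved that no diagonal is coassociative. This does not by itself exclude a version of Thm.~\ref{Top} with $\otimes_\delta$. The defect of coassociativity is a boundary in the lowest arity where it occurs, and boundaries act trivially on minimal algebras. Also, $\delta$ and $\{m_n\}$ might be adapted to the space. The following example rules out such a version.

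For each three-element subset $I\subset\{1,\dots,5\}$, take generators $v_{I,1},v_{I,2},v_{I,3}$ and $w_I$. Give the thirty $v$'s the degrees $2(4^{32}+4^r)$, $1\le r\le30$. Then a product of three $v$'s is the only monomial of its degree in the $v$'s. Let $L$ be the $L_\infty$ algebra with this basis whose only non-zero brackets are, up to skew-symmetry,
$$\ell_3(v_{I,1},v_{I,2},v_{I,3})=w_I.$$
Put $X=\MC_\bullet(L)$. Since $\ell_2=0$, its loop space homology is the commutative Hopf algebra $H=\Lambda L$. We use only $\ell_2$ and $\ell_3$, which are the same in every minimal model of $X$ up to a change of basis.

\begin{theorem}\label{NoDiag}
Let $\{m_n\}$ be a strictly unital minimal $A_\infty$ structure on $H$ which extends the Pontryagin product and satisfies (\ref{anti}). Then there is no diagonal $\delta$ for which $\Delta\colon H\to H\otimes_\delta H$ is a strict $A_\infty$ morphism.
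\end{theorem}

\begin{proof}
Suppose that there is such a $\delta$. In this proof, $K_5$ is the three-dimensional associahedron with its usual cells, and $\cup$ is the product of cellular cochains dual to $\delta$.

Let $M_n$ be the space of normalized $3$-cocycles on $\Delta[n]$, so that $M_\bullet=K(\Q,3)$. An edge of $K_5$ is a tree with exactly one ternary vertex. The branches of that vertex carry the leaves in three intervals $(p,q]$, $(q,r]$, $(r,s]$, where $0\le p<q<r<s\le5$. Thus each $a\in M_5$ defines a $1$-cochain on $K_5$, with value $a(p,q,r,s)$ on this edge. It is a cocycle: on the pentagons this is the cocycle condition for $a$, and on the squares opposite edges have equal values.

\emph{Step 1: for all $a,b\in M_5$ we have $a\cup a=0$ and $a\cup(a\cup b)=0$.}

Let $\xi_I$ be dual to $w_I$ in the monomial basis of $H$. By (\ref{anti}), after reordering each triple of generators, $c_I=\xi_Im_3(v_{I,1},v_{I,2},v_{I,3})\ne0$. Let $x_i$ be the sum of the $v_{I,r}$ for which $i$ is the $r$th element of $I$, and put $g_i=\exp(x_i)$. For $\xi$ in the graded dual of $H$, define a cochain on $K_5$ by
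$$\hat\xi(T)=\xi\big(m_T(g_1,\dots,g_5)\big),$$
where $m_T$ is the operation given by the cell $T$. The sum is finite for degree reasons. The $g_i$ are even and group-like, and $\Delta$ is strict, so $\xi\mapsto\hat\xi$ takes products to cup products.

If $\xi,\eta$ lie in the span of the $\xi_I$, they are odd. So $\xi^2=0$ and $\xi(\xi\eta)=0$, and $\hat\xi,\hat\eta$ are supported in dimensions $1$ and $3$. Hence their one-dimensional parts satisfy the two identities.

Let $I=\{i<j<k\}$. By the choice of degrees and strict unitality, $\hat\xi_I$ takes the value $c_I$ on the edges with $p<i\le q<j\le r<k\le s$, and zero on the others. As a function of $(p,q,r,s)$, this is a product of three simplicial $1$-cocycles, so it lies in $M_5$. Evaluating these ten cocycles on the faces $(i-1,i,j,k)$ gives a triangular matrix with non-zero diagonal. Since $\dim M_5=10$, they form a basis. This proves Step 1.

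\emph{Step 2: the product of two $1$-cocycles.}

Write $a=df$ and $b=dg$, where $f,g$ are functions on the vertices, extended linearly along the edges. For a cell $F$ and a cochain $\beta$ of the same dimension, (\ref{counit}) gives $(f\cup\beta)(F)=\bar f_F\,\beta(F)$. Here $\bar f_F$ is an affine combination of the values of $f$ at the vertices of $F$. Since $\delta$ is a map of operads, its coefficients are the same for all edges, and the same for all pentagons. On a square they are the products of the coefficients for edges.

On an edge from $v_0$ to $v_1$, write $\bar f=tf(v_0)+(1-t)f(v_1)$. The six pentagons of $K_5$ correspond to the six facets of $\Delta[5]$. On each of them, $a$ restricts to an arbitrary element $(a_0,\dots,a_4)\in M_4$, that is, to five numbers with $\sum(-1)^ia_i=0$. By the Leibniz rule, on a pentagon $F$,
$$0=\pm(a\cup a)(F)=(f\cup a)(\partial F)=\pm\big(\tfrac12-t\big)\sum_i(-1)^ia_i^2.$$
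The choice $(1,2,1,0,0)$ gives $t=\frac12$. Therefore $(a\cup b)(F)=\oint_{\partial F}f\,dg$ on every $2$-cell, up to a global sign.

\emph{Step 3: the triple product.}

Applying the Leibniz rule again to $a\cup(a\cup b)=0$, we get
$$\sum_F\bar f_F\oint_{\partial F}f\,dg=0,$$
where $F$ runs over the oriented $2$-cells of $\partial K_5$. We also have $\sum_F\oint_{\partial F}f^2dg=0$ and $\oint_{\partial F}dg=0$. Hence
$$\sum_FD_F=0,\qquad\text{where}\quad D_F=\oint_{\partial F}(f-\bar f_F)^2\,dg.$$
On a square, $f$ and $g$ extend to affine functions and $\bar f_F$ is the value of $f$ at the centre. So $D_F=0$ by Stokes' formula. On a pentagon, $D_F$ is a fixed polynomial $D(a,b)$ on $M_4\times M_4$, quadratic in $a$ and linear in $b$.

The pentagons occur in $\partial K_5$ with the alternating signs of the Hochschild differential. So $D$ is a $4$-cocycle of the complex dual to the simplicial vector space $\mathrm{Sym}^2M_\bullet\otimes M_\bullet$. This is a direct summand of $M_\bullet^{\otimes3}$, whose homology is concentrated in degree $9$ by the Eilenberg-Zilber theorem. So $D$ is a coboundary. Since $\dim M_3=1$, there is a constant $c$ with
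$$D(a,b)=c\sum_i(-1)^ia_i^2b_i.$$
But $D(a,a)=\oint(f-\bar f)^2df=0$, and $a=(1,2,1,0,0)$ gives $c=0$. Thus $D=0$.

This means that, for every function $f$ on the vertices of a pentagon, $(f-\bar f)^2$ has the same mean on all five edges. Take $f$ to be the indicator function of a vertex. The mean is $\bar f^2-\bar f+\frac13$ on the two adjacent edges, and $\bar f^2$ on the others. So $\bar f=\frac13$. The five indicator functions add up to $1$, which gives $\frac53=1$, a contradiction.
\end{proof}

\end{document}
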